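\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\remarks}{{\bf Remarks:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hb}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf Framed quiver representations, Fourier transform, and Schur--Weyl duality}
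\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functions on framed representations of a quiver over a finite field carry actions of two automorphism groups of injective representations, one for the quiver and, through Fourier transform, one for its opposite. We prove that, in a stable range, the operators commuting with both groups are exactly those coming from the Drinfeld double of the Hall algebra. For a Dynkin quiver, this double is the whole quantum group. We obtain a Schur--Weyl duality and a realization in the sense of Beilinson, Lusztig and MacPherson for every quiver without oriented cycles. The irreducible group representations in the duality are spaces of cuspidal functions.
\end{abstract}

\section{Introduction}

The quantum group of $\mathfrak{gl}_m$ can be found without knowing its generators. One takes {\it all} $\GL(V)$-invariant functions on pairs of $m$-step flags in a finite vector space $V$, multiplies them by convolution, and lets the dimension of $V$ vary. This is the construction of Beilinson, Lusztig and MacPherson \cite{BLM}. It exhibits the quantum group as a commutant, and is a geometric form of Jimbo's Schur--Weyl duality \cite{Ji}.\\[1ex]
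Reineke \cite{Re} proposed to extend this construction to arbitrary symmetric Kac--Moody type. For a quiver $Q$ without oriented cycles, he replaced flag varieties by the framed quiver moduli $\cM_{d,n}$, which he identified with the Grassmannians of subrepresentations of an injective representation $J$. The group $\GL(V)$ is then replaced by $A=\Aut_Q(J)$. In this way he realized quotients of the modified Borel part \cite[Theorem 7.11]{Re}, and he noted that the construction has no evident extension to the whole quantum group, already for the quiver $i\rightarrow j\leftarrow k$.\\[1ex]
Later work obtained actions of the whole quantum group from the space of all framed representations. Zheng \cite{Zhe} and Fang, Lan and Xiao \cite{FLX} realize integrable modules by localized categories of sheaves, and Zhao \cite{Zha} constructs highest weight modules of double Hall algebras by functions. Closest to the present subject, Li \cite{Li} defines a convolution product on localized derived categories of pairs of framed representations, and finds in them complexes satisfying the relations of the modified quantum group. In these constructions the quantum group is what certain given operators generate. They do not describe it as the algebra of all invariants of a group.\\[2ex]
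The purpose of this paper is to give such a description. Let $\cF_d$ be the space of functions on isomorphism classes of framed representations of dimension type $d$, with framing of dimension type $n$, over a finite field. The group $A$ acts on $\cF_d$. By Fourier transform along the arrows, so does the corresponding group $A^\op$ of the opposite quiver. Let $\Gamma$ be the free product of the two groups.\\[1ex]
The Drinfeld double ${\cal U}$ of the Hall algebra of $Q$ acts on a $\Gamma$-stable subspace $\cV=\bigoplus_d\cV_d$ of $\bigoplus_d\cF_d$. It is generated by a torus and by elements $E_X$, $F_X$ attached to the representations $X$ of $Q$. It contains the quantized Kac--Moody algebra ${\cal U}_v(\mathfrak{g})$ of $Q$, and equals it if $Q$ is of Dynkin type. The highest weight vectors in $\cV_c$ form the space $\cC_c$ of cuspidal functions. Our results are the following.

\begin{theorem}\label{main} Let $Q$ be a finite quiver without oriented cycles, and work over any finite field.
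\begin{enumerate}
\item If $d+e\leq n$, every linear map $\cV_d\rightarrow\cV_e$ commuting with $\Gamma$ is given by an element of ${\cal U}$. The operators $F_XE_Y$ with $d-\dimv Y=e-\dimv X\geq0$ form a basis of the space of these maps.
\item The spaces $\cC_c$ with $2c\leq n$ are non-zero, irreducible and pairwise non-isomorphic representations of $\Gamma$.
\item The ${\cal U}$-submodule which they generate is $\bigoplus_{2c\leq n}L_c\otimes\cC_c$, for simple graded highest weight modules $L_c$. On this module, in all degrees, ${\cal U}$ and $\Gamma$ generate each other's commutants.
\item The whole algebra ${\cal U}$, and its modified form $\dot{\cal U}$, are recovered from the convolution products of $\Gamma$-invariant kernels by letting $n$ vary.
\end{enumerate}
\end{theorem}

Precise statements are given in Theorems \ref{commutant}, \ref{irreducible}, \ref{duality} and \ref{stabilization}. The inequalities define what we call the stable range. Some condition on $n$ is necessary, and we do not determine the commutant of $\Gamma$ for all $n$; see the remarks in section \ref{moduli}.\\[2ex]
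The two group actions are defined in section \ref{actions}. The central step is Theorem \ref{fft} in section \ref{kernels}, which lists all $\Gamma$-invariant kernels. Invariance under $A$ restricts the support of the coefficients of a kernel, and invariance under $A^\op$ restricts the support of their Fourier transforms. The two conditions together leave only Hall multiplications and their adjoints. The description of invariant kernels of a single automorphism group by relations is the principle behind Knop's tensor envelopes \cite{Kn}. The use of a stable range is modelled on Howe duality over finite fields (see \cite{GH}), and reversing arrows by Fourier transform is familiar from Lusztig's work \cite{Lu1}.\\[1ex]
Section \ref{quantum} constructs the action of ${\cal U}$. We claim no novelty for this action, which is a version of those in \cite{Zhe,Zha,FLX} and of Rosso's construction from Hopf bimodules \cite{Ro}. We include its short proof, since we need it on all of $\cV$. The duality is proved in section \ref{dual}. Section \ref{moduli} recovers Reineke's Borel action as a quotient, and explains why the other half of the quantum group does not descend to framed moduli.

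\section{Two group actions on framed representations}\label{actions}

Let $k$ be a field with $q$ elements, and let $v$ be the positive square root of $q$. Let $Q$ be a finite quiver without oriented cycles, with set of vertices $I$. All representations are finite dimensional over $k$. We denote the Euler form on ${\bf Z}I$ by
$$\langle d,e\rangle=\sum_{i\in I}d_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j,$$
its symmetrization by $(d,e)=\langle d,e\rangle+\langle e,d\rangle$, and the standard inner product by $d\cdot e$. Inequalities in ${\bf Z}I$ are meant componentwise. Subspaces of $I$-graded spaces, and linear maps between such spaces, are always graded.\\[1ex]
For an $I$-graded space $M$ of dimension type $d$, put
$$R_d=R(M)=\bigoplus_{\alpha:i\rightarrow j}\Hom_k(M_i,M_j),\qquad G_d=\prod_{i\in I}\GL(M_i).$$
Fix an $I$-graded space $V$ of dimension type $n$. A framed representation is a point $(x,f)$ of the finite $G_d$-set
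$$R_{d,n}=R_d\times\Hom_k(M,V).$$
Let $\cF_d$ be the space of $G_d$-invariant complex functions on $R_{d,n}$, with the Hermitian inner product
$$(\varphi\,|\,\varphi')=|G_d|^{-1}\sum_{z\in R_{d,n}}\varphi(z)\overline{\varphi'(z)}.$$
Let $\cF$ be the orthogonal direct sum of all $\cF_d$.\\[2ex]
Let $I_i$ be the injective hull of the simple representation at $i$, and put
$$J=\bigoplus_{i\in I}I_i\otimes_kV_i,\qquad A=\Aut_Q(J).$$
For every representation $(M,x)$ there is a functorial linear isomorphism
$$\Hom_k(M,V)\simeq\Hom_Q((M,x),J),\qquad f\mapsto\Phi_{x,f};$$
see \cite[Section 3.2]{Re}. By functoriality, a subrepresentation is contained in $\Ker\Phi_{x,f}$ if and only if it is contained in $\Ker f$. The group $A$ acts on $R_{d,n}$ by
$$a\cdot(x,f)=(x,a_xf),\qquad\mbox{where }\Phi_{x,a_xf}=a\circ\Phi_{x,f}.$$
This action is linear in $f$, is compatible with direct sums of representations, and commutes with $G_d$. In particular, $A$ acts unitarily on $\cF_d$.\\[1ex]
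We apply the same definitions to the opposite quiver, with the same spaces $M$ and $V$, and mark the resulting objects by the superscript $\op$. Thus $R_{d,n}^\op=R_d^\op\times\Hom_k(M,V)$; the framing maps are not reversed. The spaces $R_d$ and $R_d^\op$ are dual under $\tr(xy)=\sum_\alpha\tr(x_\alpha y_\alpha)$. Fix a non-trivial additive character $\psi$ of $k$. The Fourier transform
$$(\Psi\varphi)(y,f)=|R_d|^{-1/2}\sum_{x\in R_d}\psi(\tr(xy))\,\varphi(x,f)$$
is a unitary isomorphism $\Psi:\cF_d\rightarrow\cF_d^\op$.

\begin{definition} Let $\Gamma$ be the free product of $A$ and $A^\op$. It acts on each $\cF_d$, with $A$ acting as above and $b\in A^\op$ acting by $\Psi^{-1}b\Psi$.
\end{definition}

This action is unitary and $\cF_d$ is finite dimensional, so $\cF_d$ is a semisimple $\Gamma$-module.\\[2ex]
Every linear map $T:\cF_d\rightarrow\cF_e$ has the form
$$(T\varphi)(z')=|G_d|^{-1}\sum_{z\in R_{d,n}}\kappa(z',z)\varphi(z)$$
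for a unique $G_e\times G_d$-invariant function $\kappa$ on $R_{e,n}\times R_{d,n}$, called its kernel. Composition of maps corresponds to convolution of kernels. The kernel of $\Psi T\Psi^{-1}$ is
$$\widehat\kappa(y',f';y,f)=|R_e\times R_d|^{-1/2}\sum_{x',x}\psi\big(\tr(x'y')-\tr(xy)\big)\,\kappa(x',f';x,f).$$
Hence $T$ commutes with $\Gamma$ if and only if $\kappa$ is invariant under the diagonal action of $A$ and $\widehat\kappa$ is invariant under the diagonal action of $A^\op$. In this case we call $\kappa$ a $\Gamma$-invariant kernel.

\section{Invariant kernels}\label{kernels}

\subsection{Linear relations}

Let $N$ be an $I$-graded space. For a subspace $C\subset N$, define a function $\delta_C$ on $\Hom_k(N,V)$ by $\delta_C(g)=1$ if $g(C)=0$, and $\delta_C(g)=0$ otherwise. These functions do not refer to the arrows of the quiver.

\begin{lemma}\label{delta}
\begin{enumerate}
\item Let $\xi\in R(N)$, and let $A$ act on $\Hom_k(N,V)$ by $g\mapsto a_\xi g$. The space of invariant functions is spanned by those $\delta_C$ for which $C$ is a subrepresentation of $(N,\xi)$.
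\item If $\dimv N\leq n$, the functions $\delta_C$, for all subspaces $C\subset N$, are linearly independent.
\end{enumerate}
\end{lemma}

\proof Two homomorphisms from $(N,\xi)$ to $J$ with the same kernel differ by an automorphism of $J$ (compare \cite[Lemma 6.2]{Re}). Indeed, the induced isomorphism between their images extends to an isomorphism between injective hulls of these images in $J$. These hulls are direct summands of $J$, and their complements are isomorphic by the Krull--Schmidt theorem.\\[1ex]
So the invariant functions are the functions of $\Ker\Phi_{\xi,g}$. For a subrepresentation $C$, we have $\delta_C(g)=1$ precisely when $C\subset\Ker\Phi_{\xi,g}$. The first claim follows by M\"obius inversion in the lattice of subrepresentations.\\[1ex]
If $\dimv N\leq n$, every subspace $C'$ is the kernel of some linear map $g_{C'}:N\rightarrow V$. The matrix $(\delta_C(g_{C'}))$ is unitriangular with respect to inclusion, which proves the second claim.\hb

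Now let $M'$ and $M$ have dimension types $e$ and $d$, and put $N=M'\oplus M$. We regard $R_e\times R_d$ as the space of block diagonal elements of $R(N)$, and pair it with $R_e^\op\times R_d^\op$ by
\begin{equation}\label{pairing}
\big((x',x),(y',y)\big)\mapsto\tr(x'y')-\tr(xy).
\end{equation}
A subspace $C\subset N$ is the same as a pair of flags $M_1'\subset M_2'\subset M'$ and $M_1\subset M_2\subset M$ together with an isomorphism $\gamma:M_2/M_1\rightarrow M_2'/M_1'$. The correspondence is
$$C=\{(m',m)\in M_2'\oplus M_2\, :\, m'+M_1'=\gamma(m+M_1)\}.$$
Here $M_1'$ and $M_1$ are the intersections of $C$ with the two summands, and $M_2'$ and $M_2$ are its projections.\\[1ex]
Let $S_C\subset R_e\times R_d$ be the linear space of those $(x',x)$ for which $C$ is a subrepresentation, and define $S_C^\op\subset R_e^\op\times R_d^\op$ in the same way. A pair $(x',x)$ lies in $S_C$ if and only if $x'$ and $x$ preserve the two flags and $\gamma$ is an isomorphism of representations. Passing to the four outer subquotients gives a linear map
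$${\rm gr}_C:S_C\rightarrow O_C:=R(M_1')\times R(M'/M_2')\times R(M_1)\times R(M/M_2).$$

\begin{lemma}\label{support} The map ${\rm gr}_C$ is surjective. For a function $\theta$ on $R_e\times R_d$, the following are equivalent:
\begin{enumerate}
\item The function $\theta$ is supported on $S_C$, and its Fourier transform with respect to {\rm (\ref{pairing})} is supported on $S_C^\op$.
\item The function $\theta$ is the extension by zero of the pullback along ${\rm gr}_C$ of a function on $O_C$.
\end{enumerate}
\end{lemma}

\proof Split both flags, and identify the two middle summands by $\gamma$. We can then write $x=(x_{rs})_{1\leq r,s\leq3}$ in block form, where $x_{rs}$ maps the $s$-th summand to the $r$-th, and similarly for $x'$, $y$ and $y'$. The space $S_C$ consists of the pairs of upper triangular block matrices with $x'_{22}=x_{22}$, and $S_C^\op$ has the same description. The map ${\rm gr}_C$ records $x'_{11}$, $x'_{33}$, $x_{11}$ and $x_{33}$, so it is surjective.\\[1ex]
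For $(y',y)\in S_C^\op$, the value of (\ref{pairing}) is
$$\tr\big((x'_{22}-x_{22})y_{22}\big)+\sum_{r\leq s,\ (r,s)\neq(2,2)}\big(\tr(x'_{sr}y'_{rs})-\tr(x_{sr}y_{rs})\big),$$
and the blocks of $y'$ and $y$ in this expression are independent of each other. So $(x',x)$ annihilates $S_C^\op$ if and only if $x'$ and $x$ are upper triangular, their middle diagonal blocks agree, and their outer diagonal blocks vanish. In other words,
$$(S_C^\op)^\perp=\Ker{\rm gr}_C\subset S_C.$$
The Fourier transform of $\theta$ is supported on $S_C^\op$ if and only if $\theta$ is invariant under translation by $(S_C^\op)^\perp$. The equivalence follows.\hb

\subsection{A basis of the invariant kernels}

Let $X$ and $Y$ be representations of $Q$. A flag of type $(X,Y)$ in a framed representation $z=(x,f)$ is a chain of subrepresentations $M_1\subset M_2\subset M$ such that
$$f(M_1)=0,\qquad M_1\simeq X,\qquad M/M_2\simeq Y.$$
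The subquotient $M_2/M_1$ is framed by the map $\overline f$ induced by $f$.

\begin{definition} For $c\in{\bf N}I$ and $d=c+\dimv X+\dimv Y$, define a linear map $P_{X,Y}:\cF_c\rightarrow\cF_d$ by
$$(P_{X,Y}\varphi)(z)=\sum\varphi(M_2/M_1,\overline f),$$
the sum running over all flags of type $(X,Y)$ in $z$. Denote its adjoint by $P_{X,Y}^*$.
\end{definition}

Let $\Xi(d,e)$ be the set of quadruples $(X',Y',X,Y)$ of isomorphism classes of representations of $Q$ such that
$$e-\dimv X'-\dimv Y'=d-\dimv X-\dimv Y\geq0.$$

\begin{theorem}\label{fft} For every $n$, the maps $P_{X,Y}$ commute with $\Gamma$. If $d+e\leq n$, then the maps
$$P_{X',Y'}P_{X,Y}^*,\qquad(X',Y',X,Y)\in\Xi(d,e),$$
form a basis of $\Hom_\Gamma(\cF_d,\cF_e)$.
\end{theorem}

\proof We write a point of $R_{e,n}\times R_{d,n}$ as $(\xi,g)$, where $\xi=(x',x)\in R_e\times R_d$ and $g=(f',-f):N\rightarrow V$. The diagonal action of $a\in A$ is then $(\xi,g)\mapsto(\xi,a_\xi g)$, and the same holds for the opposite quiver. Consider a function of the form
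\begin{equation}\label{expansion}
\kappa(\xi,g)=\sum_{C\subset N}\theta_C(\xi)\,\delta_C(g).
\end{equation}
Since the Fourier transform does not involve $g$, we have
\begin{equation}\label{expansion2}
\widehat\kappa(\eta,g)=\sum_{C\subset N}\widehat{\theta}_C(\eta)\,\delta_C(g).
\end{equation}
Suppose that each $\theta_C$ satisfies the conditions of Lemma \ref{support} for $C$. Then $\kappa$ is $A$-invariant and $\widehat\kappa$ is $A^\op$-invariant, by the first part of Lemma \ref{delta}. This needs no assumption on $n$.\\[1ex]
Conversely, assume that $d+e\leq n$, that $\kappa$ is $A$-invariant, and that $\widehat\kappa$ is $A^\op$-invariant. Applying the first part of Lemma \ref{delta} for each $\xi$, we find an expansion (\ref{expansion}) with $\theta_C$ supported on $S_C$. Applying it to the opposite quiver, we find an expansion of $\widehat\kappa$ in which the coefficient of $\delta_C$ is supported on $S_C^\op$. By the second part of Lemma \ref{delta}, this expansion coincides with (\ref{expansion2}). So each $\theta_C$ satisfies the conditions of Lemma \ref{support}.\\[1ex]
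Let $O$ be the disjoint union of the sets $O_C$ over all subspaces $C\subset N$. We have constructed a linear map from the functions on $O$ to the functions $\kappa$ with the two invariance properties, and shown that it is bijective if $d+e\leq n$. The map is $G_e\times G_d$-equivariant. Therefore the characteristic functions of the $G_e\times G_d$-orbits in $O$ give $\Gamma$-invariant kernels for every $n$, and they give a basis of these kernels if $d+e\leq n$.\\[1ex]
The group $G_e\times G_d$ is transitive on the subspaces $C$ whose two flags have prescribed dimension types. The stabilizer of $C$ maps onto the product of the base change groups of the four outer subquotients. So the orbits in $O$ are indexed by $\Xi(d,e)$. The condition $g(C)=0$ says that $f'(M_1')=0$, $f(M_1)=0$ and $\overline{f'}\gamma=\overline f$. Thus the kernel belonging to $(X',Y',X,Y)$, evaluated at $(z',z)$, counts the triples consisting of
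\begin{itemize}
\item a flag of type $(X',Y')$ in $z'$,
\item a flag of type $(X,Y)$ in $z$,
\item an isomorphism $\gamma$ between the two framed middle subquotients.
\end{itemize}
It remains to identify this kernel with that of $P_{X',Y'}P_{X,Y}^*$. Put $c=d-\dimv X-\dimv Y$. The kernel $\sigma(z,u)$ of $P_{X,Y}$ counts the flags of type $(X,Y)$ in $z$ together with an isomorphism from $u\in R_{c,n}$ to the framed middle subquotient. Define $\sigma'$ likewise for $(X',Y')$. The composite has the kernel
$$|G_c|^{-1}\sum_{u\in R_{c,n}}\sigma'(z',u)\,\sigma(z,u).$$
In the sum, each of the above triples is counted once for every graded basis of $M_2/M_1$, that is, $|G_c|$ times. So the two kernels agree. Finally, the case $X=Y=0$ shows that $P_{X',Y'}$ commutes with $\Gamma$ for every $n$.\hb

\section{The action of the quantum group}\label{quantum}

\subsection{Review of Hall algebras}

The Hall algebra $H=\bigoplus_dH_d$ of $Q$ consists of the $G_d$-invariant functions on the spaces $R_d$. For homogeneous elements $g$ and $h$, of degrees $|g|$ and $|h|$, the product is
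$$(gh)(X)=v^{\langle|g|,|h|\rangle}\sum_{U\subset X}g(X/U)\,h(U).$$
This is opposite to the product in \cite{Re}. The characteristic functions $\chi_X$ of the isomorphism classes form a basis. We give $H$ the inner product defined by the same formula as on $\cF$. Green's theorem \cite{Gr} states that the adjoint $\Delta:H\rightarrow H\otimes H$ of the multiplication is an algebra homomorphism for the product
$$(g_1\otimes g_2)(h_1\otimes h_2)=v^{(|g_2|,|h_1|)}g_1h_1\otimes g_2h_2.$$
Let $H_+$ be the sum of the components of non-zero degree. The elements of $H_+$ which are orthogonal to $H_+^2$ are called cuspidal. Choose an orthonormal basis $(p_s)_{s\in S}$ of the cuspidal elements consisting of homogeneous real-valued functions, and put $\alpha_s=|p_s|$. By induction on the degree, the $p_s$ generate $H$.

\begin{definition}\label{defU} Let ${\cal U}$ be the ${\bf C}$-algebra generated by elements $K_\alpha$ for $\alpha\in{\bf Z}I$, and by elements $E_h$, $F_h$ depending linearly on $h\in H$, subject to the relations
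$$K_0=E_1=F_1=1,\quad K_\alpha K_\beta=K_{\alpha+\beta},\quad F_gF_h=F_{gh},\quad E_gE_h=E_{hg},$$
$$K_\alpha E_h=v^{(\alpha,|h|)}E_hK_\alpha,\qquad K_\alpha F_h=v^{-(\alpha,|h|)}F_hK_\alpha,$$
$$E_{p_s}F_{p_t}-F_{p_t}E_{p_s}=\delta_{s,t}\,v^{-\langle\alpha_s,\alpha_s\rangle}(K_{\alpha_s}-K_{-\alpha_s}).$$
We abbreviate $E_{\chi_X}$ and $F_{\chi_X}$ to $E_X$ and $F_X$.
\end{definition}

Since the $p_s$ generate $H$, the relations allow us to write every element of ${\cal U}$ as a linear combination of the elements $F_XE_YK_\alpha$. We call this straightening.\\[1ex]
Sevenhant and Van den Bergh \cite{SV} proved that $H$, with the generators $p_s$, is the positive part of the quantized generalized Kac--Moody algebra of the matrix $((\alpha_s,\alpha_t))_{s,t}$. Thus ${\cal U}$ is the corresponding whole algebra, with torus ${\bf Z}I$; it is the reduced Drinfeld double of $H$ studied in \cite{Xi}. Our proofs use only Definition \ref{defU}.\\[1ex]
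Let $\mathfrak g$ be the Kac--Moody algebra of $Q$. The simple representations generate a copy of ${\cal U}_v(\mathfrak n^+)$ in $H$, and this is all of $H$ if $Q$ is of Dynkin type \cite{Ri,Gr,SV}. In the Dynkin case the $p_s$ are therefore multiples of the characteristic functions of the simple representations. After rescaling the generators, Definition \ref{defU} is then the usual presentation of ${\cal U}_v(\mathfrak g)$.

\subsection{The module $\cV$}

We use Crawley-Boevey's deframed quiver $\widetilde Q$, as in \cite[Section 3.1]{Re}. It has an extra vertex $\infty$ and $n_i$ arrows from each $i\in I$ to $\infty$. A choice of basis of $V$ identifies $\cF_d$ with the component of degree $d+\infty$ of the Hall algebra $\widetilde H$ of $\widetilde Q$. Invariance under the scalars at $\infty$ is automatic here, and the two inner products differ by the constant factor $q-1$. Thus $\cF$ is a bimodule over the subalgebra $H\subset\widetilde H$, and
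\begin{equation}\label{hall}
P_{X,Y}\varphi=\chi_Y\,\varphi\,\chi_X\quad\mbox{up to a power of $v$ depending only on the degrees.}
\end{equation}

\begin{definition} Let $\cV=\bigoplus_d\cV_d$ be the orthogonal complement of $\cF H_+$ in $\cF$, and let $\pi:\cF\rightarrow\cV$ be the orthogonal projection. Let $\cC=\bigoplus_d\cC_d$ be the orthogonal complement of $H_+\cF+\cF H_+$.
\end{definition}

So $\cC_d$ is the space of cuspidal elements of $\widetilde H$ of degree $d+\infty$. By Theorem \ref{fft} and (\ref{hall}), left and right multiplications by $H$ commute with $\Gamma$. Since $\Gamma$ acts unitarily, so do their adjoints and $\pi$, and the spaces $\cV_d$ and $\cC_d$ are $\Gamma$-stable.\\[1ex]
For $h\in H$, let $\ell_h$ be the adjoint of left multiplication by the complex conjugate $\overline h$. It depends linearly on $h$ and satisfies $\ell_g\ell_h=\ell_{hg}$. It preserves $\cV$, because $\cF H_+$ is a left submodule of $\cF$.

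\begin{proposition}\label{action} For every $n$, the formulas
$$K_\alpha\varphi=v^{n\cdot\alpha-(d,\alpha)}\varphi,\qquad F_h\varphi=\pi(h\varphi),\qquad E_h\varphi=v^{-\langle|h|,|h|\rangle}K_{|h|}\ell_h\varphi,$$
for $\varphi\in\cV_d$ and homogeneous $h\in H$, define an action of ${\cal U}$ on $\cV$ commuting with $\Gamma$. The image of ${\cal U}$ is closed under taking adjoints, and $\cC$ is the common kernel of the $E_h$ with $h\in H_+$.
\end{proposition}

\proof The relation $F_gF_h=F_{gh}$ holds because $\cV\simeq\cF/\cF H_+$. The relations involving $K_\alpha$ follow by comparing degrees. They give $\ell_gK_{|h|}=v^{-(|g|,|h|)}K_{|h|}\ell_g$, and hence $E_gE_h=E_{hg}$.\\[1ex]
For the commutator relation, let $\ell_s$ and $r_s$ be the adjoints of left and right multiplication by $p_s$ on $\widetilde H$. As $p_s$ is orthogonal to all products of two elements of non-zero degree, we have $\ell_s(p_t)=r_s(p_t)=\delta_{s,t}$. For the same reason, Green's theorem for $\widetilde Q$ gives
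$$\ell_s(gh)=\ell_s(g)h+v^{(\alpha_s,|g|)}g\,\ell_s(h),\qquad r_s(gh)=g\,r_s(h)+v^{(\alpha_s,|h|)}r_s(g)h.$$
The space $\cV$ is the common kernel of the $r_s$ on $\cF$. In $\widetilde Q$ we have $(\alpha,d+\infty)=(\alpha,d)-n\cdot\alpha$. So, writing $K_s=K_{\alpha_s}$, we find for $\varphi\in\cV_d$
$$r_s(p_t\varphi)=\delta_{s,t}K_s^{-1}\varphi,\qquad r_s(\varphi p_t)=\delta_{s,t}\varphi.$$
It follows that $p_t\varphi-(K_t^{-1}\varphi)p_t$ lies in $\cV$, and therefore
$$F_{p_t}\varphi=p_t\varphi-(K_t^{-1}\varphi)p_t.$$
Applying $\ell_s$, and using $\ell_sK_t^{-1}=v^{(\alpha_s,\alpha_t)}K_t^{-1}\ell_s$, we get
$$\ell_sF_{p_t}\varphi=v^{(\alpha_s,\alpha_t)}F_{p_t}\ell_s\varphi+\delta_{s,t}(1-K_s^{-2})\varphi.$$
Multiplication by $v^{-\langle\alpha_s,\alpha_s\rangle}K_s$ turns this into the required relation.\\[1ex]
Commutation with $\Gamma$ was noted above. The last two statements hold because the adjoint of $F_h$ is the restriction of $\ell_{\overline h}$ to $\cV$.\hb

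\section{Duality and realization of quantum groups}\label{dual}

\subsection{The commutant of $\Gamma$}

Put $h_a=\dim H_a$ and $m_a=\sum_{b+b'=a}h_bh_{b'}$. These numbers are positive for $a\in{\bf N}I$, and we set them equal to zero for all other $a\in{\bf Z}I$. By Theorem \ref{fft},
\begin{equation}\label{count}
\dim\Hom_\Gamma(\cF_d,\cF_e)=\sum_{c\geq0}m_{d-c}\,m_{e-c}\qquad\mbox{if }d+e\leq n.
\end{equation}

\begin{theorem}\label{commutant} Assume that $d+e\leq n$. The operators $F_XE_Y$, where $X$ and $Y$ run over the isomorphism classes with $d-\dimv Y=e-\dimv X\geq0$, form a basis of $\Hom_\Gamma(\cV_d,\cV_e)$.
\end{theorem}

\proof Let $T\in\Hom_\Gamma(\cV_d,\cV_e)$. We expand $T\pi:\cF_d\rightarrow\cF_e$ in the basis of Theorem \ref{fft}, and multiply the expansion by $\pi$ on both sides. By (\ref{hall}), we have $\pi P_{X,Y}=0$ for $X\neq0$, and by adjunction also $P_{X,Y}^*\pi=0$. Only the terms $\pi P_{0,Y'}P_{0,Y}^*\pi$ survive, and on $\cV_d$ these are multiples of $F_{Y'}E_Y$. So the given operators span, and
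\begin{equation}\label{bound}
\dim\Hom_\Gamma(\cV_d,\cV_e)\leq\sum_{c\geq0}h_{d-c}\,h_{e-c}.
\end{equation}
By induction on $d$, the multiplication map $\bigoplus_a\cV_{d-a}\otimes H_a\rightarrow\cF_d$ is surjective. It is a map of semisimple $\Gamma$-modules, where $\Gamma$ acts trivially on $H$. Using (\ref{bound}) for all pairs $(d-a,e-b)$, we obtain
\begin{align*}
\dim\Hom_\Gamma(\cF_d,\cF_e)&\leq\sum_{a,b}h_ah_b\dim\Hom_\Gamma(\cV_{d-a},\cV_{e-b})\\
&\leq\sum_{a,b,c\geq0}h_ah_b\,h_{d-a-c}\,h_{e-b-c}=\sum_{c\geq0}m_{d-c}\,m_{e-c}.
\end{align*}
By (\ref{count}), equality holds throughout, and so it holds in every term. The term $a=b=0$ gives equality in (\ref{bound}).\hb

\begin{theorem}\label{irreducible} The $\Gamma$-modules $\cC_c$ with $2c\leq n$ are non-zero, irreducible and pairwise non-isomorphic. For $2d\leq n$, multiplication gives an isomorphism of $\Gamma$-modules
$$\bigoplus_{a+c+b=d}H_a\otimes\cC_c\otimes H_b\simeq\cF_d.$$
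\end{theorem}

\proof Let $2c\leq n$ and $2c'\leq n$, so that $c+c'\leq n$. We argue as in the previous proof, with the orthogonal projection onto $\cC$ in place of $\pi$. This projection annihilates the image of $P_{X,Y}$ unless $X=Y=0$. So $\Hom_\Gamma(\cC_c,\cC_{c'})$ is zero if $c\neq c'$, and consists of scalars if $c=c'$. By semisimplicity, the non-zero ones among these modules are irreducible and pairwise non-isomorphic.\\[1ex]
Let $2d\leq n$. The multiplication map in the statement is surjective, by induction on $d$. Hence $\cF_d$ is a direct sum of copies of the $\cC_c$ with $c\leq d$, with multiplicities $\mu_c\leq m_{d-c}$; we put $\mu_c=0$ if $\cC_c=0$. By (\ref{count}),
$$\sum_c\mu_c^2=\dim\End_\Gamma(\cF_d)=\sum_cm_{d-c}^2.$$
Thus $\mu_c=m_{d-c}>0$ for all $c\leq d$. So no $\cC_c$ vanishes, and the map is bijective.\hb

The dimensions of spaces of cuspidal functions are studied in \cite{BS}. In the stable range, they are thus degrees of irreducible representations.\\[2ex]
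\example Let $Q$ be the quiver $1\rightarrow2$, let $d=(1,1)$, and let $n_1,n_2\geq2$. Write $[r]=(q^r-1)/(q-1)$. Counting orbits, we find
$$\dim\cF_{(1,0)}=[n_1]+1,\qquad\dim\cF_{(0,1)}=[n_2]+1,$$
$$\dim\cF_d=q[n_1][n_2]+2[n_1]+2[n_2]+2.$$
We have $m_{(1,0)}=m_{(0,1)}=2$ and $m_d=6$. So the irreducible modules $\cC_{(1,0)}$, $\cC_{(0,1)}$ and $\cC_d$ have the dimensions $[n_1]-1$, $[n_2]-1$ and $q[n_1][n_2]$. The largest $A$-orbit in $R_{d,n}/G_d$ has only $(q-1)[n_1][n_2]+[n_2]$ elements. Hence $\cC_d$ is reducible under $A$ alone, and the second group cannot be omitted.

\subsection{Schur--Weyl duality}

The following decomposition holds for every $n$. Modules over ${\cal U}$ are taken to be graded by $d$.

\begin{lemma}\label{decomposition} There is an orthogonal decomposition $\cV=\bigoplus_cL_c\otimes\cC_c$, the sum running over all $c$ with $\cC_c\neq0$, such that ${\cal U}$ acts on the first tensor factors and $\Gamma$ on the second. Here $L_c$ is a simple graded ${\cal U}$-module, generated by a vector of degree $c$ which is annihilated by all $E_h$ with $h\in H_+$.
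\end{lemma}

\proof Let $\varphi\in\cC_c$, $\varphi'\in\cC_{c'}$, and let $g,h\in H$ be homogeneous. Write $F_h^*F_g$ as an element of ${\cal U}$ and straighten it. The terms $F_XE_YK_\alpha$ with $Y\neq0$ annihilate $\varphi$, and those with $X\neq0$ have image orthogonal to $\varphi'$. Hence
\begin{equation}\label{form}
(F_g\varphi\,|\,F_h\varphi')=B_c(g,h)\,(\varphi\,|\,\varphi'),
\end{equation}
with a scalar $B_c(g,h)$ independent of $\varphi$ and $\varphi'$. If $\cC_c\neq0$, then $B_c$ is a positive semidefinite Hermitian form on $H$. Let $L_c$ be the quotient of $H$ by its radical, with degrees shifted by $c$. By (\ref{form}), the maps $g\otimes\varphi\mapsto F_g\varphi$ embed the spaces $L_c\otimes\cC_c$ into $\cV$, with orthogonal images. These images span $\cV$ by induction on the degree, since $\cC$ is the orthogonal complement in $\cV$ of the images of the $F_h$ with $h\in H_+$.\\[1ex]
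For $u\in{\cal U}$, straightening gives $uF_g\varphi=F_{g'}\varphi$ with $g'\in H$ independent of $\varphi\in\cC_c$. So ${\cal U}$ acts on the factor $L_c$. Since the image of ${\cal U}$ is closed under adjoints, the orthogonal complement of a graded submodule of $L_c$ is again a submodule. One of the two contains the one-dimensional component of degree $c$, which generates $L_c$. So $L_c$ is simple.\hb

We define the stable part of $\cV$ as
$$\cV^{\rm st}=\bigoplus_{2c\leq n}L_c\otimes\cC_c.$$
It contains each of these modules $L_c$ entirely, including its components of degrees outside the stable range.

\begin{theorem}\label{duality} The actions of ${\cal U}$ and $\Gamma$ on $\cV^{\rm st}$ have the double centralizer property:
\begin{enumerate}
\item For all $d,e\in{\bf N}I$, every $\Gamma$-equivariant linear map $\cV^{\rm st}_d\rightarrow\cV^{\rm st}_e$ is given by an element of ${\cal U}$.
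\item Every degree-preserving ${\cal U}$-endomorphism of $\cV^{\rm st}$ is given by an element of the group algebra ${\bf C}\Gamma$.
\end{enumerate}
\end{theorem}

\proof By Theorem \ref{irreducible} and Schur's lemma,
$$\Hom_\Gamma(\cV^{\rm st}_d,\cV^{\rm st}_e)=\bigoplus_{2c\leq n}\Hom_{\bf C}((L_c)_d,(L_c)_e).$$
Fix $c$ with $2c\leq n$. The orthogonal projection of $\cV_c$ onto $\cC_c$ commutes with $\Gamma$, so by Theorem \ref{commutant} it is given by an element $u_c\in{\cal U}$. Take $h\in H_{d-c}$ and $g\in H_{e-c}$. By (\ref{form}), the operator $F_gu_cF_h^*$ on $\cV_d$ vanishes on the summands with index different from $c$. On $(L_c)_d\otimes\cC_c$ it acts by
$$g'\otimes\varphi\mapsto B_c(g',h)\,g\otimes\varphi.$$
Since $B_c$ is non-degenerate on $(L_c)_d$, these operators span $\Hom_{\bf C}((L_c)_d,(L_c)_e)$. This proves the first claim.\\[1ex]
A degree-preserving ${\cal U}$-endomorphism of $\cV^{\rm st}$ preserves each $\cC_c$, and is determined by its restrictions to these spaces. By Theorem \ref{irreducible} and the density theorem, ${\bf C}\Gamma$ maps onto $\bigoplus_{2c\leq n}\End_{\bf C}(\cC_c)$. This proves the second claim.\hb

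For $d\in{\bf N}I$, define $\lambda(n,d)\in{\bf Z}^I$ by $\lambda(n,d)_i=n_i-(d,i)$. Then $K_i$ acts on $\cV_d$ by $v^{\lambda(n,d)_i}$. If $2c\leq n$, all entries of $\lambda(n,c)$ are non-negative. We get in particular:

\begin{corollary} Let $Q$ be of Dynkin type, and let $L(\lambda)$ be the finite dimensional simple ${\cal U}_v(\mathfrak g)$-module with highest weight $\sum_i\lambda_i\omega_i$. Then
$$\cV^{\rm st}\simeq\bigoplus_{2c\leq n}L(\lambda(n,c))\otimes\cC_c,$$
and the images of ${\cal U}_v(\mathfrak g)$ and ${\bf C}\Gamma$ in $\End_{\bf C}(\cV^{\rm st})$ are the commutants of each other. Every $L(\lambda)$ occurs for a suitable $n$.
\end{corollary}

\proof The Cartan matrix is invertible, so the grading is the weight space decomposition. Thus $L_c$ is the simple module with the dominant highest weight $\lambda(n,c)$. It is finite dimensional, since $v$ is not a root of unity. The projections of $\cV^{\rm st}$ onto its components are therefore polynomials in the $K_i$, and Theorem \ref{duality} gives the statement on commutants. For the last claim, take $n=\lambda$ and $c=0$.\hb

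\subsection{Stabilization}

We now let $n$ vary, and write $\cV(n)$ for $\cV$. For a Laurent polynomial $g$ in variables indexed by $I$, we write $g(K)$ for its value at $(K_i)_i$, and $g(v^\lambda)$ for its value at $(v^{\lambda_i})_i$. Following \cite[Chapter 23]{Lu2}, the modified form of ${\cal U}$ is
$$\dot{\cal U}=\bigoplus_{\lambda\in{\bf Z}^I}{\cal U}1_\lambda,\qquad{\cal U}1_\lambda={\cal U}\Big/\sum_{i\in I}{\cal U}(K_i-v^{\lambda_i}).$$
The product $(u1_\mu)(F_XE_Y1_\lambda)$ equals $uF_XE_Y1_\lambda$ if $\mu_i=\lambda_i+(\dimv Y-\dimv X,i)$ for all $i\in I$, and is zero otherwise.

\begin{theorem}\label{stabilization}
\begin{enumerate}
\item The algebra ${\cal U}$ acts faithfully on $\bigoplus_n\cV(n)$. The elements $F_XE_YK_\alpha$ form a basis of ${\cal U}$, and the elements $F_XE_Y1_\lambda$ form a basis of $\dot{\cal U}$.
\item Given $X,Y,X',Y'$, fix $d\geq\dimv Y+\dimv Y'$. For all $n\geq2(d+\dimv X+\dimv X')$, expand the composite of $F_{X'}E_{Y'}$ and $F_XE_Y$ on $\cV_d(n)$ in the basis of Theorem \ref{commutant}. There are unique Laurent polynomials $g_{X'',Y''}$, independent of $n$, such that this expansion is
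$$F_XE_Y\cdot F_{X'}E_{Y'}=\sum_{X'',Y''}g_{X'',Y''}(v^{\lambda(n,d)})\,F_{X''}E_{Y''}.$$
\item These polynomials determine the multiplication in ${\cal U}$ and in $\dot{\cal U}$. Namely, we have
$$F_XE_YF_{X'}E_{Y'}=\sum_{X'',Y''}F_{X''}E_{Y''}\,g_{X'',Y''}(K)$$
in ${\cal U}$, and the structure constants of $\dot{\cal U}$ are the values $g_{X'',Y''}(v^\lambda)$ at arbitrary $\lambda\in{\bf Z}^I$.
\end{enumerate}
\end{theorem}

\proof Since $v>1$, a Laurent polynomial is zero if it vanishes at $v^{\lambda(n,d)}$ for a fixed $d$ and all $n$ above some bound.\\[1ex]
Suppose that a finite sum $\sum F_XE_Y\,g_{X,Y}(K)$ acts by zero on every $\cV(n)$. By the grading, we may assume that $\dimv X-\dimv Y$ is the same in all terms. Choose $d$ with $d\geq\dimv Y$ in all terms, and put $e=d+\dimv X-\dimv Y$. By Theorem \ref{commutant}, we have $g_{X,Y}(v^{\lambda(n,d)})=0$ for all $n\geq d+e$. So all $g_{X,Y}$ vanish. Together with straightening, this proves the first claim.\\[1ex]
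Straightening $F_XE_YF_{X'}E_{Y'}$ gives an identity in ${\cal U}$ of the form stated in the third claim. All its terms satisfy $\dimv Y''\leq\dimv Y+\dimv Y'\leq d$. Applied to $\cV_d(n)$, it is therefore the expansion in the basis of Theorem \ref{commutant}. The polynomials are unique by the first sentence of the proof. Applying the identity to $1_\lambda$ gives the statement about $\dot{\cal U}$.\hb

By the first part, the subalgebra of ${\cal U}$ generated by the $K_\alpha$ and by the $E_X$, $F_X$ for simple $X$ has the triangular decomposition of ${\cal U}_v(\mathfrak g)$, and so it is isomorphic to this algebra. Thus the whole quantum group of any symmetric Kac--Moody type is realized by $\Gamma$-invariant kernels.

\section{Comparison with framed quiver moduli}\label{moduli}

A point $(x,f)\in R_{d,n}$ is called stable if $\Ker f$ contains no non-zero subrepresentation. By \cite[Proposition 3.9]{Re}, the map $(x,f)\mapsto{\rm Im}\,\Phi_{x,f}$ identifies the set $\cM_{d,n}$ of $G_d$-orbits of stable points with the set of subrepresentations $U\subset J$ of dimension type $d$.

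\begin{proposition} Restriction to stable points is an $A$-equivariant surjection $\rho$ from $\cV_d$ onto the space of functions on $\cM_{d,n}$. For $\varphi\in\cV_d$ and $h\in H_a$, we have
$$\rho(F_h\varphi)(U)=v^{\langle a,d\rangle-n\cdot a}\sum_{U'\subset U}h(U/U')\,\rho(\varphi)(U').$$
\end{proposition}

\proof Restriction from $\cF_d$ is surjective and $A$-equivariant. It annihilates $\cF H_+$, by the definition of stability, and so it factors through $\pi$. The formula is the definition of the product in $\widetilde H$, since a subrepresentation of a stable framed representation is stable for the restricted framing.\hb

Subrepresentations of projective representations are projective, so we may restrict further to projective $U$. Up to the rescaling $h\mapsto v^{-n\cdot|h|}h$, the formula then gives the kernels by which the Hall algebra acts in \cite[Section 7.2]{Re}. So Reineke's Borel action is a quotient of $\cV$. The next example shows why the operators $E_h$ are missing from it.\\[2ex]
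\example Let $Q$ be the quiver $1\rightarrow2\leftarrow3$, and let $n=(0,1,0)$. The submodule $L_0$ of $\cV$ is the six-dimensional module $L(\omega_2)$ of ${\cal U}_v(\mathfrak{sl}_4)$. Its lowest weight vector has degree $d=(1,2,1)$. Since $\dimv J=(1,1,1)$, the set $\cM_{d,n}$ is empty. So $\rho$ annihilates the lowest weight vector of the simple module $L_0$, but not its highest weight vector. The kernel of $\rho$ is therefore not a ${\cal U}$-submodule.\\[2ex]
\remarks
\begin{enumerate}
\item Theorems \ref{commutant} and \ref{irreducible} fail without a condition on $n$. Let $Q$ be of type $D_4$, and let $V$ be one-dimensional and placed at the central vertex. Then $A$ and $A^\op$ consist of scalars, which act trivially on $\cF$. The quiver $\widetilde Q$ is of type $\widetilde D_4$, and its cuspidal functions in the minimal imaginary root form a space of dimension $q\geq2$ (see \cite{He}). This space $\cC_c$ is reducible, and its non-scalar endomorphisms commute with $\Gamma$ without coming from ${\cal U}$.
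\item Our results do not contain those of \cite{BLM}. There, $Q$ is equioriented of type $A$ and $V$ is placed at the sink, so that $\Gamma$ acts through $\GL(V)$. This framing vanishes at all other vertices, and therefore lies outside the stable range.
\item We do not know whether $\cV^{\rm st}$ can be replaced by $\cV$ in Theorem \ref{duality} whenever all $n_i$ are positive. In our proofs, the stable range enters only through the linear independence in Lemma \ref{delta}.
\end{enumerate}

\end{document}
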